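# The Joseph–Letzter decomposition at $q=1$ and a Cauchy formula for the symplectic Lie algebra

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *Let $\mathfrak g$ be a complex semi-simple Lie algebra. The locally finite part of $U_q(\mathfrak g)$ is a direct sum of modules $V_q(\lambda)^*\otimes V_q(\lambda)$. Caldero asked what this decomposition becomes in the filtered algebra $U(\mathfrak g)$, and answered the question in type A. We answer it in all types: a sum of components specializes to the symmetrization of the initial forms, at the identity, of the corresponding matrix coefficients. Kostant's generalized exponents appear as the elementary divisors of this specialization. For $\mathfrak{sp}_{2n}$ the answer takes a closed form, which is an analogue of the Cauchy decomposition of $S(\mathfrak{gl}_n)$. It gives a presentation of the graded algebra of every symplectic generalized Schur algebra attached to a lower set of partitions, and it determines all symbolic powers of the ideals of square-zero orbits.*

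## 0. Introduction.

**0.1.** Let $G$ be a simply connected complex semi-simple group with Lie algebra $\mathfrak g$. Set $S=S(\mathfrak g)$ and $U=U(\mathfrak g)$, and let $(U_k)$ be the natural filtration of $U$. By Kostant [18], $U$ is the tensor product of its center and of a space of harmonic elements. The degrees $m_1(\nu),\dots,m_{k_\nu}(\nu)$ in which the simple module $V(\nu)$ occurs among the harmonic elements are the generalized exponents of $\nu$.

The quantized algebra has a different structure. By Joseph and Letzter [16], its ad-finite part is
$$\bigoplus_{\lambda\in P^+}F_q^\lambda,\qquad F_q^\lambda=\operatorname{ad}U_q(\mathfrak g).K_{-2\lambda}\simeq V_q(\lambda)^*\otimes V_q(\lambda).\tag{0.1.1}$$
So the degree of a quantum element is a dominant weight, while that of a classical element is an integer.

**0.2.** Caldero [5] proposed to study classical harmonic elements through (0.4.1) of his paper, which is our (0.1.1). This requires a comparison of the two degrees.

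**Problem** [5, Problem 3]. Find the counterpart of (0.1.1) in $U$, and locate it with respect to $(U_k)$.

He solved this for $\mathfrak{sl}_{n+1}$, with the help of the Lascoux–Leclerc–Thibon formula [19]. The generalized exponents have since received combinatorial rules in the other classical types [20], [14], and cluster formulas in general [9]. We know of no solution of the Problem outside type A.

**0.3.** Identify $S$ with $\mathbb C[\mathfrak g]$, and let $\operatorname{sym}:S\to U$ be the symmetrization. Fix a finite subset $\pi\subset P^+$, and introduce the following spaces.

- $F(\pi)\subset U$ is the specialization at $q=1$ of $\bigoplus_{\lambda\in\pi}F_q^\lambda$.
- $I(\pi)\subset U$ is the annihilator of $\bigoplus_{\lambda\in\pi}V(\lambda)$.
- $C(\pi)\subset\mathbb C[G]$ is the space of matrix coefficients of this module.
- $\operatorname{in}C(\pi)\subset S$ is the span of the lowest Taylor terms of the functions $f\circ\exp$, $f\in C(\pi)$.

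**Theorem 1.** *For every $\mathfrak g$, every finite $\pi$ and every $k$,*
$$F(\pi)=\operatorname{sym}\big(\operatorname{in}C(\pi)\big),\qquad U_k=\big(F(\pi)\cap U_k\big)\oplus\big(I(\pi)\cap U_k\big).$$

Thus $\operatorname{sym}^{-1}F(\pi)$ is a graded space, and it can be computed without quantum groups. Fix an admissible total ordering of $P^+$, see 1.1, and set $F_\lambda=F(\{\mu\le\lambda\})$. We obtain a decomposition $S=\bigoplus S^\lambda$ into graded modules $S^\lambda\simeq V(\lambda)^*\otimes V(\lambda)$, whose symmetrization splits both $(F_\lambda)$ and $(U_k)$.

**0.4.** A quantum harmonic space need not specialize to a harmonic space, see Example 4.5.3. The classical degrees can nevertheless be recovered in every type. Put $q=e^{h/2}$. Let $\overline U$ be the minimal primitive quotient of $U$ with trivial central character. Let $\Lambda_\nu\subset\overline U[[h]]$ be the image of the $\nu$-isotypical component of the quantized function algebra, see 1.3.

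**Theorem 2.** *The torsion submodule of $\overline U[[h]]/\Lambda_\nu$ is the sum of $\dim V(\nu)$ copies of $\bigoplus_i\mathbb C[[h]]/(h^{m_i(\nu)})$.*

**0.5.** Our main result concerns $\mathfrak g=\mathfrak{sp}_{2n}$. Dominant weights are now partitions with at most $n$ parts. Set $|\lambda|_j=\lambda_1+\dots+\lambda_j$ and $|\lambda|=|\lambda|_n$. Write $\mu\trianglelefteq\lambda$ if $|\mu|_j\le|\lambda|_j$ for all $j$. A *lower set* is a subset of $P^+$ closed under going down for $\trianglelefteq$.

Let $\mathcal O_j=\{e\in\mathfrak g:\ e^2=0,\ \operatorname{rk}e\le j\}$. Let $\Omega$ be the cotangent bundle of $G/B$, and let $L_\lambda$ be the line bundle with $H^0(L_\lambda)=V(\lambda)^*$.

**Theorem 3.** *There is a decomposition into $G$-modules*
$$S(\mathfrak{sp}_{2n})=\bigoplus_{\lambda\in P^+,\ m\ge0}S^{\lambda,m},\qquad S^{\lambda,m}\simeq H^0(G/B,\,L_{2\lambda}\otimes S^m\Omega),$$
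*where $S^{\lambda,m}$ is homogeneous of degree $|\lambda|+m$. Set $S^\lambda=\bigoplus_mS^{\lambda,m}$. Then:*

*(i) $S^\lambda\simeq V(\lambda)\otimes V(\lambda)$, and $F(\pi)=\bigoplus_{\lambda\in\pi}\operatorname{sym}(S^\lambda)$ for every finite lower set $\pi$.*

*(ii) The solutions of the equations $\partial_e^{k+1}f=0$, $e\in\mathcal O_j$, form the space $\bigoplus_{|\lambda|_j\le k}S^\lambda$.*

*(iii) The spaces $\bigoplus_{\mu\trianglelefteq\lambda}S^\mu$ filter the algebra $S$, with graded algebra $\bigoplus_{\lambda,m}H^0(L_{2\lambda}\otimes S^m\Omega)$.*

The integer $m$ is the order of vanishing along the diagonal of $G/B\times G/B$, see 3.3. So in type C the classical degree is $|\lambda|$ plus this order.

Theorem 3 plays for $\mathfrak{sp}_{2n}$ the role of the Cauchy formula, and of its refinement by De Concini, Eisenbud and Procesi [6], for the space of all matrices. In 4.4 we deduce generators of $\operatorname{gr}I(\pi)$ and the symbolic powers of the ideal of $\mathcal O_j$. The closest earlier result is that of Feigin and Littelmann [13] on Zhu's $C_2$-algebra. It gives $\operatorname{gr}I(\pi)$ and its character for the sets $\pi=\{\lambda_1\le k\}$.

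**0.6.** By Theorem 3, the filtration in type C is defined by degrees along subvarieties, and its graded algebra is a domain. No such description exists in the types that remain.

**Theorem 4.** *Suppose that $\mathfrak g$ is simple and not of type A or C. For every admissible ordering, the graded algebra of $(F_\lambda)$ has non-zero nilpotent elements.*

In these types Theorem 1 determines $F_\lambda$ exactly, but we have no closed formula for its graded character. Nor does Theorem 2 give a positive combinatorial rule for the exponents.

**0.7.** The proof of Theorem 1 is a degree count in Drinfeld's category. A count of this kind, for the Hopf link, underlies the proof of Duflo's theorem in [1]. Spaces of initial forms are the least interpolation spaces of de Boor and Ron [3], and Fauquant-Millet and Joseph [8] used them for matrix coefficients. Baumann [2] deduced the quantum separation theorem from the function algebra.

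The proof of Theorem 3 uses Kostant's cascade, see [15], and the degenerate flag varieties of [10], [11]. Highest weight filtrations lead to other Cauchy formulas in [12].

## 1. Preliminaries and notations.

**1.1.** Fix $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$, and let $T\subset B$ be the subgroups with Lie algebras $\mathfrak h\subset\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $P$ be the weight lattice, $\varpi_i$ the fundamental weights and $\rho$ their sum. We write $\mu\preceq\lambda$ when $\lambda-\mu$ is a sum of positive roots.

A total ordering $\le$ of the group $P$ is *admissible* if positive roots are positive and each dominant weight has finitely many dominant predecessors.

**1.2.** An invariant form identifies $S$ with $\mathbb C[\mathfrak g]$. Let $(x_a)$ be an orthonormal base of $\mathfrak g$, and set $t=\sum x_a\otimes x_a$.

An element $p\in S$ defines a differential operator $\partial_p$ with constant coefficients. If $p$ has weight $\beta$, then $\partial_p$ adds $\beta$ to the weights. Orthogonals in $S$ refer to the pairing $\langle p,f\rangle=(\partial_pf)(0)$. Complex conjugation with respect to the compact form turns this pairing into a definite hermitian form in each degree.

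Let $\mathfrak m\subset\mathbb C[G]$ be the ideal of the identity, and let $r_x$ be the left invariant derivation attached to $x\in\mathfrak g$. Write $f\circ\exp=\sum_kf_k$ with $f_k\in S$ of degree $k$. The first non-zero $f_k$ is the initial form of $f$.

For a finite dimensional $E\subset\mathbb C[G]$, the span $\operatorname{in}E$ of the initial forms is the graded space of $E$ for the $\mathfrak m$-adic filtration. Hence $\dim\operatorname{in}E=\dim E$. If $E$ is stable under conjugation, then $\operatorname{in}E\simeq E$ as $G$-modules.

We identify $V(\lambda)^*\otimes V(\lambda)$ with $C(\lambda)\subset\mathbb C[G]$. The diagonal action becomes conjugation, and the action on the second factor becomes $r$. The contraction becomes the evaluation $\operatorname{ev}$ at the identity.

**1.3.** Let $(U_h,\Delta_h,R)$ be the Drinfeld–Jimbo algebra over $\mathbb C[[h]]$. We regard $U_q(\mathfrak g)$ as a subalgebra of $U_h[h^{-1}]$.

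The *specialization* of a finite dimensional $\mathbb C((h))$-subspace $E\subset U_h[h^{-1}]$ is the image of $E\cap U_h$ in $U_h/hU_h=U$. Its dimension is at most $\dim E$. For subspaces of (0.1.1), after extension of scalars, this is the specialization of [5, §2], with every $K_\mu$ sent to $1$.

Let $O_h^\lambda\subset U_h$ be the $\mathbb C[[h]]$-span of the entries of the matrix obtained from $R_{21}R$ by representing its first factor in $V_h(\lambda)$. The sum $O_h$ of the $O_h^\lambda$ is the quantized function algebra of 0.4. By [16], [4], the module $O^\lambda_h$ has the same span over $\mathbb C((h))$ as $F_q^\lambda$, or as $F_q^{\lambda^*}$, according to conventions.

This ambiguity is harmless. The inversion of $G$ exchanges $C(\pi)$ and $C(\pi^*)$ and changes initial forms only by signs, so $\operatorname{in}C(\pi)=\operatorname{in}C(\pi^*)$.

We also have $F_q^\lambda F_q^\mu\subset\sum_{\nu\preceq\lambda+\mu}F_q^\nu$, see [16]. Hence $F_\lambda F_\mu\subset F_{\lambda+\mu}$.

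**1.4.** We use Drinfeld's theorem in the following form, see [7] and [17, XIX.4].

**Theorem.** *The algebra $U_h$ can be identified with $U[[h]]$, by an isomorphism which is the identity modulo $h$, so that the following holds. There exists $J\in(U\otimes U)[[h]]$, with $J\equiv1$ modulo $h$ and $(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1$, such that*
$$\Delta_h=J^{-1}\Delta J,\qquad R=J_{21}^{-1}e^{ht/2}J,\qquad \Phi\,(\Delta\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23}.$$
*Here $\Phi=\Phi(ht_{12},ht_{23})$ is the Knizhnik–Zamolodchikov associator. Its logarithm is a Lie series without linear terms.* ◇

**1.5.** We use the Kawamata–Viehweg theorem in the following form. If $Z$ is a projective variety with rational singularities and $M$ is a nef and big line bundle, then $H^i(Z,\omega_Z\otimes M)=0$ for $i>0$.

## 2. Specialization.

**2.1.** Set $\Psi=\Phi^{-1}e^{ht_{23}}\Phi$. It acts on $(V(\lambda)^*\otimes V(\lambda)\otimes U)[[h]]$, by left multiplication on the last factor. Write $J=\sum J'\otimes J''$. For $f\in C(\lambda)$ define
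$$\tau_0(f)=(\operatorname{ev}\otimes1)\Psi(f\otimes1),\qquad\tau(f)=\sum\tau_0(J'.f)\,J'',$$
where $J'$ acts through conjugation. Extend both maps linearly to $\mathbb C[G]$.

Since $\Psi$ is $\mathfrak g$-invariant, $\tau_0$ is equivariant for the classical adjoint action. Hence
$$\tau=\Theta\circ\tau_0,\qquad\text{where }\ \Theta(u)=\sum(\operatorname{ad}J')(u)\,J''.\tag{2.1.1}$$
The map $\Theta$ is $\mathbb C[[h]]$-linear and is the identity modulo $h$.

**Lemma.** *(i) $\tau(C(\lambda))$ spans $O_h^\lambda$ over $\mathbb C[[h]]$, and $\tau$ is equivariant for the quantum adjoint action.*

*(ii) The coefficient of $h^k$ in $\tau_0(f)$ lies in $U_k$, and its class modulo $U_{k-1}$ is $f_k$.*

*(iii) If $f\in\mathfrak m^d$, then $\tau(f)\equiv h^d\operatorname{sym}(f_d)$ modulo $h^{d+1}$.*

*Proof.* Put $Q=R_{21}R=J^{-1}e^{ht}J$ and $J_L=(\Delta\otimes1)(J)$. As $t_{23}$ commutes with $(1\otimes\Delta)(J)$, Theorem 1.4 gives
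$$Q_{23}=J_{12}^{-1}J_L^{-1}\,\Psi\,J_LJ_{12}.$$
The invariance of $\operatorname{ev}$ gives $(\operatorname{ev}\otimes1)J_L^{-1}=\operatorname{ev}\otimes1$. Therefore, with $\operatorname{ev}_h=\operatorname{ev}\circ J$,
$$\tau(f)=(\operatorname{ev}_h\otimes1)\,Q_{23}\,(J^{-1}f\otimes1).$$
In this formula $J$ acts on the two factors of $V(\lambda)^*\otimes V(\lambda)$.

The pairing $\operatorname{ev}_h$ is perfect, so these elements span $O_h^\lambda$. Moreover, $(\operatorname{ev}_h\otimes1)Q_{23}$ is a morphism of $U_h$-modules, and $J^{-1}$ carries the action through $\Delta$ to the action through $\Delta_h$. So $u\,\tau(f)=\tau(u_{(1)}.f)\,u_{(2)}$, where $\Delta_h(u)=u_{(1)}\otimes u_{(2)}$. This is the required equivariance, and (i) is proved.

Consider the following operators on $\mathbb C[G]\otimes U$:
$$\mathsf A(f\otimes u)=\tfrac12\sum_a x_a.(x_a.f)\otimes u,\qquad\mathsf B(f\otimes u)=\sum_ar_{x_a}f\otimes x_au,$$
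where $x_a.f$ is the action by conjugation. On $C(\lambda)\otimes U$ we have $t_{23}=\mathsf B$, and $t_{12}$ differs from $\mathsf A$ by a scalar. This scalar depends on $\lambda$, but it disappears from $\Phi$, because $\log\Phi$ consists of commutators. Thus $\Psi$ acts on all the $C(\lambda)\otimes U$ by one series in $h\mathsf A$ and $h\mathsf B$.

The coefficient of $h^k$ in this series is $\mathsf B^k/k!$, plus a combination of words of length $k$ which contain $\mathsf A$. Now $\mathsf A$ preserves $\mathfrak m^d\otimes U_l$, since conjugation fixes the identity. On the other hand, $\mathsf B$ sends this space to $\mathfrak m^{d-1}\otimes U_{l+1}$.

So the words containing $\mathsf A$ contribute only elements of $U_{k-1}$ to the coefficient of $h^k$ in $\tau_0(f)$. The remaining term is
$$\frac1{k!}\sum(r_{x_{a_1}}\cdots r_{x_{a_k}}f)(1)\;x_{a_1}\cdots x_{a_k},\tag{2.1.2}$$
whose symbol is $f_k$. This gives (ii).

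Suppose $f\in\mathfrak m^d$. A word with fewer than $d$ letters $\mathsf B$ contributes zero after evaluation at the identity. So the only contribution with $k\le d$ is (2.1.2) for $k=d$. Its coefficients are then symmetric in the indices, so it equals $\operatorname{sym}(f_d)$. Now (iii) follows from (2.1.1). ◇

**2.2. Theorem.** *Let $E\subset\mathbb C[G]$ be finite dimensional. The $\mathbb C((h))$-span of $\tau(E)$ specializes to $\operatorname{sym}(\operatorname{in}E)$. In particular, $F(\pi)=\operatorname{sym}(\operatorname{in}C(\pi))$.*

*Proof.* Choose a base $(f^i)$ of $E$ whose initial forms, of degrees $d_i$, are linearly independent. By Lemma 2.1 (iii), the elements $h^{-d_i}\tau(f^i)$ lie in $U_h$ and reduce to a base of $\operatorname{sym}(\operatorname{in}E)$. Since the specialization has dimension at most $\dim E$, it equals this space. The last assertion follows from Lemma 2.1 (i) and 1.3. ◇

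**2.3.** The next proposition completes the proof of Theorem 1.

**Proposition.** *(i) We have $\operatorname{gr}I(\pi)=(\operatorname{in}C(\pi))^\perp$, and $U_k=(F(\pi)\cap U_k)\oplus(I(\pi)\cap U_k)$.*

*(ii) Fix an admissible ordering. There are graded submodules $S^\lambda=\bigoplus_dS^\lambda_d\simeq V(\lambda)^*\otimes V(\lambda)$ such that $S=\bigoplus_\lambda S^\lambda$ and*
$$F_\lambda\cap U_k=\bigoplus_{\mu\le\lambda,\ d\le k}\operatorname{sym}(S^\mu_d).$$

*Proof.* The pairing $(u,f)\mapsto(r_uf)(1)$ induces $\langle\ ,\ \rangle$ between $U_k/U_{k-1}$ and $\mathfrak m^k/\mathfrak m^{k+1}$. The ideal $I(\pi)$ is orthogonal to $C(\pi)$ and has codimension $\dim C(\pi)$. This gives the first equality.

On the compact form, the map $f(g)\mapsto\overline{f(g^{-1})}$ preserves each $C(\lambda)$. Hence $\operatorname{in}C(\pi)$ is stable under complex conjugation. By 1.2, $S=\operatorname{in}C(\pi)\oplus\operatorname{gr}I(\pi)$. Since $\operatorname{gr}F(\pi)=\operatorname{in}C(\pi)$, induction on $k$ gives (i).

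For (ii), let $S^\lambda$ be the orthogonal complement of $\operatorname{in}C(\{\mu<\lambda\})$ in $\operatorname{in}C(\{\mu\le\lambda\})$. These spaces span $S$, because every homogeneous polynomial is an initial form. Theorem 2.2 gives the formula. ◇

**2.4.** *Proof of Theorem 2.* By definition, $\Lambda_\nu$ is the image of the $\nu$-isotypical component of $O_h$ under $U_h=U[[h]]\to\overline U[[h]]$. By Lemma 2.1 (i), it is spanned by the images of the $\tau(f)$, for $f$ in the $\nu$-isotypical component of $\mathbb C[G]$. The map $\Theta$ induces an automorphism of the $\mathbb C[[h]]$-module $\overline U[[h]]$. So we may replace $\tau$ by $\tau_0$.

By [18], $\operatorname{gr}\overline U=\mathbb C[\mathcal N]$, where $\mathcal N$ is the nilpotent cone. Write the $\nu$-isotypical component of $\overline U$ as $\bigoplus H_i$, where the $H_i\simeq V(\nu)$ lift the summands of a graded decomposition in $\mathbb C[\mathcal N]$. Thus $H_i$ has degree $m_i=m_i(\nu)$.

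By Lemma 2.1 (ii), the image of $\tau_0(f)$ has the form $\sum_ih^{m_i}c_i(h)$, with $c_i(h)\in H_i[[h]]$. Moreover, the symbols of the $c_i(0)$ add up to the restriction of $f\circ\exp$ to $\mathcal N$.

Now $\exp:\mathcal N\to G$ is an equivariant closed embedding. Hence $(c_i(0))_i$ takes every value in $\bigoplus H_i$. By Nakayama's lemma, our elements span $\bigoplus_ih^{m_i}H_i[[h]]$. The theorem follows. ◇

**2.5.** *Proof of Theorem 4.* Let $\theta$ be the highest root, $e$ a root vector for $\theta$, and $\lambda$ the least non-zero dominant weight. By Theorem 2.2, $F_0=\mathbb C$ and $\mathfrak g\subset F_\lambda$. So $e$ defines a non-zero element of degree $\lambda$ in the graded algebra.

The element $(\operatorname{ad}e)^2x$ is a fixed non-zero multiple of $(e,x)e$. Hence the initial form of the matrix coefficient $g\mapsto(e,\operatorname{Ad}g.e)$ is a non-zero multiple of $e^2$. This gives $e^2\in F_\theta$. It remains to see that $\theta<2\lambda$. For this it suffices that $2\lambda-\theta$ be a non-zero combination of simple roots with non-negative rational coefficients.

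Suppose $w_0=-1$. Then $\mathfrak g\subset V(\lambda)\otimes V(\lambda)$, so $\theta\preceq2\lambda$. Equality is excluded, since $\theta\in2P$ only in type C.

The other cases are $D_n$, with $n\ge5$ odd, and $E_6$. There, $\lambda$ is either $\theta$ or minuscule, and the first case is clear. For $D_n$, the weight $2\lambda-\theta$ is $\alpha_1$ or $\varepsilon_3+\dots+\varepsilon_{n-1}\pm\varepsilon_n$, and the latter weights are dominant for the subsystem $D_{n-2}$. For $E_6$ we may take $\lambda=\varpi_1$ by symmetry, and the coefficients are $(\frac53,0,\frac43,1,\frac23,\frac13)$. ◇

## 3. Symmetric differentials on the symplectic flag variety.

**3.1.** From now on $\mathfrak g=\mathfrak{sp}(V)$, with $\dim V=2n$. Set $N=n^2=\dim G/B$. Let $W_1\subset\dots\subset W_n$ be the isotropic flag fixed by $B$. Set
$$R^\lambda_m=H^0(G/B,L_{2\lambda}\otimes S^m\Omega),\qquad R^\lambda=\bigoplus_mR^\lambda_m.$$
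The fibre of $L_{2\lambda}\otimes S\Omega$ at the base point is $\mathbb C[\mathfrak g/\mathfrak b]\otimes\mathbb C_{-2\lambda}$.

**Proposition.** *As a $G$-module, $R^\lambda\simeq V(\lambda)\otimes V(\lambda)$.*

In dual terms, this identifies a local Weyl module for $\mathfrak g\otimes\mathbb C[z]/(z^2)$ with a fusion product. Such modules are treated in types A and C in the recent preprint [22], see its Theorem D. We claim no novelty for the proposition. We deduce it from the following published results.

**Theorem** [11, Theorems A and B], [10, Theorems 1.1–1.3 and §3].

*(i) The graded space $V^a(\lambda)$ of $V(\lambda)$ for the PBW filtration is the $B$-module $(S(\mathfrak g/\mathfrak b)/I_\lambda)\otimes\mathbb C_\lambda$. Here $I_\lambda$ is the least $B$-stable ideal containing the powers $f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$ of the negative root vectors. A base is given by the monomials $\prod f_\alpha^{s_\alpha}$, where $s$ runs over the set $\Sigma(\lambda)$ of integral points of the Feigin–Fourier–Littelmann polytope.*

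*(ii) Send $y\in\mathfrak g/\mathfrak b$ to the graphs of the induced maps $W_j\to V/W_j$. The closure $X$ of $\mathfrak g/\mathfrak b$ in $\prod_j\operatorname{Gr}(j,W_j\oplus V/W_j)$ is normal, with rational singularities.*

*(iii) Let $\mathcal O_X(\varpi_j)$ be the $j$-th Plücker bundle, and define $\mathcal O_X(\lambda)$ by additivity. For dominant $\lambda$, we have $H^0(X,\mathcal O_X(\lambda))=V^a(\lambda)^*$, and the higher cohomology vanishes.* ◇

**3.2.** Let $\mathcal E_\lambda\subset L_{2\lambda}\otimes S\Omega$ be the homogeneous subbundle with fibre
$$I_\lambda^\perp\otimes\mathbb C_{-2\lambda}=V^a(\lambda)^*\otimes\mathbb C_{-\lambda}.$$

**Lemma.** *We have $H^i(G/B,\mathcal E_\lambda)=0$ for $i>0$.*

*Proof.* We first determine $\omega_X$. By 3.1 (iii) and Weyl's formula, $\chi(\mathcal O_X(k\rho))=(k+1)^N$. Serre duality gives $\chi(\omega_X(k\rho))=(k-1)^N$. By 1.5, $\omega_X(2\rho)$ therefore has a non-zero section. This section is an injection $\mathcal O_X\to\omega_X(2\rho)$ between sheaves with the same Hilbert polynomial. Hence $\omega_X\simeq\mathcal O_X(-2\rho)$.

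Let $Y=G\times_BX$. This projective variety is locally a product over $G/B$, so it has rational singularities. Let $M_\lambda$ be the line bundle on $Y$ induced by $\mathcal O_X(\lambda)\otimes\mathbb C_{-\lambda}$. By 3.1 (iii), $H^i(G/B,\mathcal E_\lambda)=H^i(Y,M_\lambda)$.

The restrictions of $\omega_Y$ and $M_{-2\rho}$ to $X$ are isomorphic, so their linearizations differ by a character of $B$. At the point $0\in\mathfrak g/\mathfrak b\subset X$, the tangent space of $Y$ is the $T$-module $(\mathfrak g/\mathfrak b)^{\oplus2}$. So both fibres have weight $4\rho$ there. Hence $\omega_Y\simeq M_{-2\rho}$.

For a point $(V_j)$ of $X$, let $\widetilde V_j\subset W_j\oplus V\subset V\oplus V$ be the inverse image of $V_j$. This construction is $B$-equivariant, so it defines morphisms $Y\to\operatorname{Gr}(2j,V\oplus V)$. Since $\det\widetilde V_j=\det V_j\otimes\det W_j$, the Plücker bundle pulls back to $M_{\varpi_j}$. Thus $M_{\varpi_j}$ is generated by its sections.

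On the open set $G\times_B(\mathfrak g/\mathfrak b)$, the first projections of the $\widetilde V_j$ recover the flag, and the $\widetilde V_j$ then recover the $V_j$. So the product of our morphisms is generically injective. It follows that $M_{\lambda+2\rho}$ is nef and big. Now apply 1.5 to $M_\lambda=\omega_Y\otimes M_{\lambda+2\rho}$. ◇

**3.3.** *Proof of Proposition 3.1.* We show that every section of $L_{2\lambda}\otimes S^m\Omega$ takes its values in $\mathcal E_\lambda$.

Fix a positive root $\alpha$, and put $k=\langle\lambda,\alpha^\vee\rangle$. Let $\Gamma\simeq\mathbb P^1$ be the orbit of the base point under the subgroup $SL_2$ attached to $\alpha$. Its tangent line at the base point is $\mathbb Cf_\alpha$. On $\Gamma$, the bundle $L_{2\lambda}$ has degree $2k$ and $T_\Gamma$ has degree $2$. Contracting a section $k+1$ times with $T_\Gamma$ gives a section of
$$\mathcal O_\Gamma(-2)\otimes S^{m-k-1}\Omega|_\Gamma.$$
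This section is zero, because $\Omega$ is a subbundle of a trivial bundle.

The values at the base point of the elements of $R^\lambda$ form a $B$-stable space. Its annihilator in $S(\mathfrak g/\mathfrak b)$, for the action by differentiation, is a $B$-stable ideal. We have just seen that this ideal contains every $f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$, so it contains $I_\lambda$. By equivariance, $R^\lambda=H^0(\mathcal E_\lambda)$.

By Lemma 3.2, the character of $R^\lambda$ is the Euler characteristic of $\mathcal E_\lambda$. This depends only on the character of the fibre. So it equals the Euler characteristic of $V(\lambda)^*\otimes L_\lambda$, which is the character of $V(\lambda)^*\otimes V(\lambda)^*$. All $G$-modules are self-dual, and the proposition follows. ◇

**Remark.** Filter $H^0(G/B\times G/B,L_\lambda\boxtimes L_\lambda)$ by the order of vanishing along the diagonal. The $m$-th layer embeds in $R^\lambda_m$ by the Gaussian map of Wahl [21]. By the proposition, all these embeddings are bijective.

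## 4. The $C_n$ case.

**4.1.** Choose a symplectic base $v_{\pm i}$ of $V$, of weights $\pm\varepsilon_i$, and identify $\mathfrak g$ with $S^2V$. Then $\mathfrak n$ is spanned by the $v_iv_j$, $1\le i\le j\le n$, and the $v_iv_{-j}$, $1\le i<j\le n$. Set $e_i=v_i^2$ and $e_{-i}=v_{-i}^2$. Note that $\mu\trianglelefteq\lambda$ if and only if $2\mu\preceq2\lambda$.

In $S$, define
$$\delta_j=\det\big((v_av_b)\big)_{1\le a,b\le j},\qquad\delta^\mu=\prod_{j=1}^n\delta_j^{\mu_j-\mu_{j+1}},$$
where each entry $v_av_b$ is an element of $\mathfrak g$ and $\mu_{n+1}=0$. The polynomial $\delta^\mu\in S(\mathfrak n)$ is a highest weight vector of weight $2\mu$ and degree $|\mu|$. For some $c\ne0$,
$$\delta^\mu\Big(\sum_is_ie_{-i}\Big)=c\,s_1^{\mu_1}\cdots s_n^{\mu_n}.\tag{4.1.1}$$

**Definition.** A subspace of $S$ is *closed* if it is stable under $G$ and under all the $\partial_y$, $y\in\mathfrak g$. For a finite lower set $\pi$, let $D(\pi)$ be the largest closed subspace each of whose weights is $\preceq2\lambda$ for some $\lambda\in\pi$.

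The space $D(\pi)$ is stable under dilations, so it is graded.

**Lemma.** *Let $C$ be a closed subspace.*

*(i) If $\nu$ is a maximal weight of $C$, then $\nu=2\mu$ with $\mu\in P^+$, and $C_\nu=\mathbb C\delta^\mu$.*

*(ii) Let $\pi$ be a finite lower set. Then $C\subset D(\pi)$ if and only if $\delta^\mu\in C$ implies $\mu\in\pi$.*

*Proof.* Let $f\ne0$ be in $C_\nu$. By maximality, $f$ is killed by $\operatorname{ad}y$ and by $\partial_y$ for all $y\in\mathfrak n$. So $\nu$ is dominant, and $f$ is a $B$-semi-invariant function on $\mathfrak g/\mathfrak n$.

Set $\xi=\sum e_{-i}$ and let $i\le j$. Modulo $\mathfrak n$, the brackets $[v_iv_j,\xi]$ and $[v_iv_{-j},\xi]$ are non-zero multiples of $v_jv_{-i}$ and $v_{-i}v_{-j}$ respectively. These elements form a base of $\mathfrak g/\mathfrak n$. Hence the $B$-orbit of $\xi$ is dense in $\mathfrak g/\mathfrak n$.

It follows that $f(\xi)\neq0$, and that $f$ is determined up to a scalar by its weight. The elements of order two of $T$ fix $\xi$, so $\nu=2\mu$ with $\mu\in P^+$. As $\delta^\mu$ is a semi-invariant function on $\mathfrak g/\mathfrak n$ of the same weight, (i) holds.

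In (ii), the condition is necessary because $\pi$ is a lower set. For the converse, apply (i) to the finite dimensional closed subspaces formed by the elements of $C$ of bounded degree. ◇

**4.2.** Let $\pi$ be a finite lower set, $\lambda$ a maximal element of $\pi$, and $\pi'=\pi\setminus\{\lambda\}$. For $f\in D(\pi)$ and $y\in\mathfrak g$, set
$$\ell_\lambda(f)(y)=\text{the coefficient of }s_1^{\lambda_1}\cdots s_n^{\lambda_n}\text{ in }f\Big(y+\sum_is_ie_i\Big).$$
Thus $\ell_\lambda=\partial_w$, where $w=\prod_ie_i^{\lambda_i}/\lambda_i!$.

**Proposition.** *The map $\ell_\lambda$ is a morphism of $B$-modules $D(\pi)\to\mathbb C[\mathfrak g/\mathfrak b]\otimes\mathbb C_{-2\lambda}$. The induced morphism of $G$-modules $\sigma_\lambda:D(\pi)\to R^\lambda$ has kernel $D(\pi')$. It sends elements of degree $|\lambda|+m$ to $R^\lambda_m$.*

*Proof.* Since $D(\pi)$ is closed, $D(\pi)^\perp$ is the ideal of all $p$ such that $\partial_p$ vanishes on $D(\pi)$. So the algebra $\mathcal A(\pi)=S/D(\pi)^\perp$ acts on $D(\pi)$. It is the graded dual of $D(\pi)$, and therefore has the same graded character.

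By the maximality of $\lambda$, no weight of $\mathcal A(\pi)$ is strictly above $2\lambda$. By Lemma 4.1 (i), the weight $2\lambda$ can occur only in degree $|\lambda|$. The element $w$ has weight $2\lambda$ and degree $|\lambda|$. Hence, in $\mathcal A(\pi)$,
$$(\operatorname{ad}\mathfrak n)\,w=0,\qquad\mathfrak n\,w=0,\qquad\mathfrak h\,w=0.$$
The last two relations say that $\ell_\lambda(f)$ is a function on $\mathfrak g/\mathfrak b$. The first one gives the equivariance.

Frobenius reciprocity now yields $\sigma_\lambda(f)(g)=\ell_\lambda(g^{-1}f)$. The assertion on degrees is clear.

The kernel of $\sigma_\lambda$ consists of the $f\in D(\pi)$ killed by all the $\partial_{gw}$, $g\in G$. So it is closed. It does not contain $\delta^\lambda$, by (4.1.1) and because some $g\in G$ sends every $e_i$ to $e_{-i}$. By Lemma 4.1 (ii), the kernel lies in $D(\pi')$.

Conversely, $2\lambda$ is not a weight of $\mathcal A(\pi')$. So $\partial_w$ vanishes on $D(\pi')$, and $\sigma_\lambda$ does too. ◇

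**4.3. Theorem.** *For every finite lower set $\pi$, we have $\operatorname{in}C(\pi)=D(\pi)$. With the notations of 4.2, $\sigma_\lambda$ induces an isomorphism $D(\pi)/D(\pi')\simeq R^\lambda$.*

*Proof.* Let $f\in C(\pi)\cap\mathfrak m^d$. Then $r_yf$ lies in $C(\pi)\cap\mathfrak m^{d-1}$, and its term of degree $d-1$ is $\partial_yf_d$. Hence $\operatorname{in}C(\pi)$ is closed. It is isomorphic to $\bigoplus_{\mu\in\pi}V(\mu)\otimes V(\mu)$, so it lies in $D(\pi)$.

Remove the elements of $\pi$ one at a time, always taking a maximal one. Propositions 4.2 and 3.1 give
$$\dim D(\pi)\le\sum_{\mu\in\pi}\dim R^\mu=\sum_{\mu\in\pi}(\dim V(\mu))^2=\dim\operatorname{in}C(\pi).$$
So equality holds, and each of the maps $\sigma_\mu$ is surjective. ◇

*Proof of Theorem 3.* Set $D_\lambda=D(\{\mu\trianglelefteq\lambda\})$. Choose a graded $G$-stable complement $S^\lambda$ of $\ker\sigma_\lambda$ in $D_\lambda$. Let $S^{\lambda,m}$ be its component of degree $|\lambda|+m$. By Theorem 4.3, $S^{\lambda,m}\simeq R^\lambda_m$.

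The formula for $\sigma_\lambda$ does not depend on $\pi$. So $D(\pi)=D(\pi')\oplus S^\lambda$ whenever $\lambda$ is maximal in $\pi$. By induction,
$$D(\pi)=\bigoplus_{\lambda\in\pi}S^\lambda.$$
The spaces $D(\pi)=\operatorname{in}C(\pi)$ exhaust $S$, which gives the decomposition. Assertion (i) follows from Proposition 3.1 and Theorem 2.2.

We prove (ii). The space $C$ of solutions is closed. Suppose $\delta^\mu\in C$. Since $e_{-1}+\dots+e_{-j}$ lies in $\mathcal O_j$, formula (4.1.1) gives $|\mu|_j\le k$. Apply Lemma 4.1 (ii) to the elements of $C$ of degree at most $d$, with $\pi=\{\mu:\ |\mu|_j\le k,\ |\mu|\le d\}$. As $d$ is arbitrary, this gives $C\subset\bigoplus_{|\lambda|_j\le k}S^\lambda$.

Conversely, suppose $|\lambda|_j\le k$. Every element of $\mathcal O_j$ is conjugate to some $e=e_1+\dots+e_i$ with $0\le i\le j$. Each weight $\nu$ occurring in $e^{k+1}$ satisfies $\nu_1+\dots+\nu_j=2k+2$, so it is not $\preceq2\lambda$. Hence $e^{k+1}$ is zero in $S/D_\lambda^\perp$. This means that $D_\lambda\subset C$.

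We prove (iii). By Leibniz's rule, the product $D_\lambda D_\mu$ is closed. Its weights are $\preceq2\lambda+2\mu$, so it lies in $D_{\lambda+\mu}$.

Let $f\in D_\lambda$. A monomial $s^\kappa$ can occur in $f(y+\sum s_ie_i)$ only if $2\kappa$ is a weight of $S/D_\lambda^\perp$. This forces $2\kappa\preceq2\lambda$. Hence, for $f'\in D_\mu$, the monomial $s^{\lambda+\mu}$ arises in the expansion of $ff'$ only as $s^\lambda s^\mu$. Therefore
$$\sigma_{\lambda+\mu}(ff')=\sigma_\lambda(f)\,\sigma_\mu(f').$$
So the maps $\sigma_\lambda$ identify the graded algebra with $\bigoplus_\lambda R^\lambda$. ◇

**Remark.** The initial segments of an admissible ordering are lower sets. So one decomposition serves for all admissible orderings at once:
$$F_\lambda\cap U_k=\bigoplus_{\mu\le\lambda,\ |\mu|+m\le k}\operatorname{sym}(S^{\mu,m}).$$
This is the symplectic counterpart of [5, Theorem 4.3].

**4.4.** For any $\mu\in P$, let $\chi_\mu$ be given by Weyl's character formula. For $s\in\Sigma(\lambda)$, set $|s|=\sum s_\alpha$ and $\operatorname{wt}s=\sum s_\alpha\alpha$.

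**Corollary.** *Let $\mathfrak g=\mathfrak{sp}_{2n}$.*

*(i) For a finite lower set $\pi$, the ideal $\operatorname{gr}I(\pi)$ is generated by the $G$-translates of the $\delta^\mu$, $\mu\notin\pi$.*

*(ii) The $r$-th symbolic power of the ideal of $\mathcal O_j$ is the sum of the $S^{\lambda,m}$ such that $\lambda_{j+1}+\dots+\lambda_n+m\ge r$.*

*(iii) With $\alpha$ running over all the roots, we have the Cauchy identity*
$$\frac1{(1-z)^n\prod_\alpha(1-ze^\alpha)}=\sum_{\lambda\in P^+}\ \sum_{s\in\Sigma(\lambda)}z^{|\lambda|+|s|}\,\chi_{2\lambda-\operatorname{wt}s}.$$

*(iv) The generalized exponents are given by*
$$\sum_iz^{m_i(\nu)}=\prod_{j=1}^n(1-z^{2j})\ \sum_{\lambda,m}z^{|\lambda|+m}\,[R^\lambda_m:V(\nu)].$$

*Proof.* (i) By Proposition 2.3 and Theorem 4.3, $\operatorname{gr}I(\pi)=D(\pi)^\perp$. Let $I'$ be the ideal in the statement. For $\mu\notin\pi$, the weight $2\mu$ does not occur in $\mathcal A(\pi)$. Hence $I'\subset D(\pi)^\perp$.

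The complex conjugate of $\delta^\mu$ is, up to a scalar, its translate by $w_0$. By 1.2, the closed space $I'^\perp$ therefore contains no $\delta^\mu$ with $\mu\notin\pi$. Lemma 4.1 (ii) gives $I'^\perp\subset D(\pi)$, which proves (i).

(ii) By the Zariski–Nagata theorem, the symbolic power consists of the polynomials which vanish to order at least $r$ at every point of $\mathcal O_j$. If $f$ is homogeneous of degree $d$, then
$$f(y+se)=\sum_is^{d-i}(\partial_y^if)(e)/i!.$$
So $f$ has order at least $r$ at $e$ if and only if $f(y+se)$ has degree at most $d-r$ in $s$. Apply Theorem 3 (ii) with $k=d-r$, and recall that $d=|\lambda|+m$ on $S^{\lambda,m}$.

(iii) The part of degree $m$ of $\mathcal E_\lambda$ has a filtration whose quotients are the $L_{2\lambda-\operatorname{wt}s}$, for $s\in\Sigma(\lambda)$ with $|s|=m$. By 3.2 and 3.3, the character of $R^\lambda_m$ is the sum of their Euler characteristics. Now use Theorem 3.

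(iv) This follows from Theorem 3 and Kostant's separation theorem, since the basic invariants have degrees $2,4,\dots,2n$. ◇

**4.5.** We end with three examples.

**Example 1.** For $\mathfrak g=\mathfrak{sl}_2$, let $p$ be the quadratic invariant. We may take for $S^{k,m}$, $0\le m\le k$, the module generated by $e_1^{k-m}p^m$. It has degree $k+m$. This recovers the filtration $(F_{k\varpi})$ of [5, 4.4].

**Example 2.** For $\mathfrak g=\mathfrak{sp}_4$, denote simple modules by their dimensions. The graded characters of the two fundamental layers are
$$S^{(1,0)}:\ z\cdot\mathbf{10}+z^2(\mathbf5+\mathbf1),\qquad S^{(1,1)}:\ z^2\cdot\mathbf{14}+z^3\cdot\mathbf{10}+z^4\cdot\mathbf1.$$
At $z=1$ these are $\mathbf4\otimes\mathbf4$ and $\mathbf5\otimes\mathbf5$. The first layer contains harmonic elements of degrees $1$ and $2$. So, unlike in type A, the degree of a harmonic element is not a function of its $P^+$-degree.

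**Example 3.** Let $\mathfrak g$ be of type $G_2$, with fundamental modules $\mathbf7$ and $\mathbf{14}$. Set $p(x)=\operatorname{tr}_{\mathbf7}x^2$. From the weights one finds
$$\operatorname{tr}_{\mathbf7}x^4=\tfrac14p^2,\qquad\operatorname{tr}_{\mathbf{14}}x^2=4p,\qquad\operatorname{tr}_{\mathbf{14}}x^4=\tfrac52p^2.$$
Hence
$$\operatorname{tr}_{\mathbf{14}}e^x-4\operatorname{tr}_{\mathbf7}e^x=-14+\tfrac1{16}p^2+\cdots.$$

The adjoint module occurs once in each of $C(\varpi_1)$ and $C(\varpi_2)$. It is spanned by the functions $g\mapsto\operatorname{tr}(yg)$, $y\in\mathfrak g$. Let $E$ be the sum of the two copies. Since $\operatorname{tr}(ye^x)=\partial_y\operatorname{tr}e^x$, we get $\operatorname{in}E=\mathfrak g\oplus p\,\mathfrak g$.

The exponents of $\mathfrak g$ are $1$ and $5$, so $\operatorname{sym}(\operatorname{in}E)$ is the whole adjoint component of $U_3$. By Theorem 2.2, the span of $\tau(E)$ therefore specializes to $\mathfrak g\oplus c\,\mathfrak g$, where $c$ is the Casimir element.

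Every quantum harmonic space in the sense of [5, 1.8] contains the two corresponding copies of the adjoint module. So its specialization is not a harmonic space. In particular, the last sentence of Theorem 2.4 in the arXiv version of [5] fails for $G_2$. We have not used that theorem.

## BIBLIOGRAPHY

1. D. BAR-NATAN, T. T. Q. LE and D. THURSTON. *Two applications of elementary knot theory to Lie algebras and Vassiliev invariants*, Geom. Topol., 7, (2003), 1–31.
2. P. BAUMANN. *Another proof of Joseph and Letzter's separation of variables theorem for quantum groups*, Transform. Groups, 5, (2000), 3–20.
3. C. DE BOOR and A. RON. *On multivariate polynomial interpolation*, Constr. Approx., 6, (1990), 287–302.
4. P. CALDERO. *Éléments ad-finis de certains groupes quantiques*, C. R. Acad. Sci. Paris, 316, (1993), 327–329.
5. P. CALDERO. *On harmonic elements for semi-simple Lie algebras*, arXiv preprint, December 2000.
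6. C. DE CONCINI, D. EISENBUD and C. PROCESI. *Young diagrams and determinantal varieties*, Invent. Math., 56, (1980), 129–165.
7. V. G. DRINFELD. *Quasi-Hopf algebras*, Leningrad Math. J., 1, (1990), 1419–1457; *On quasitriangular quasi-Hopf algebras and a group closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, ibid., 2, (1991), 829–860.
8. F. FAUQUANT-MILLET and A. JOSEPH. *Semi-centre de l'algèbre enveloppante d'une sous-algèbre parabolique d'une algèbre de Lie semi-simple*, Ann. Sci. Éc. Norm. Sup., 38, (2005), 155–191.
9. J. FEI and M. ZHANG. *Positive cluster formulas for the Brylinski–Kostant filtration*, arXiv:2612.32700.
10. E. FEIGIN, M. FINKELBERG and P. LITTELMANN. *Symplectic degenerate flag varieties*, Canad. J. Math., 66, (2014); arXiv:1106.1399.
11. E. FEIGIN, G. FOURIER and P. LITTELMANN. *PBW filtration and bases for symplectic Lie algebras*, Int. Math. Res. Not., (2011); arXiv:1010.2321.
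12. E. FEIGIN, A. KHOROSHKIN and I. MAKEDONSKYI. *Cauchy identities for staircase matrices*, arXiv:2411.03117.
13. E. FEIGIN and P. LITTELMANN. *Zhu's algebra and the $C_2$-algebra in the symplectic and the orthogonal cases*, J. Phys. A, 43, (2010); arXiv:0911.2957.
14. I.-S. JANG and J.-H. KWON. *Flagged Littlewood–Richardson tableaux and branching rule for classical groups*, J. Combin. Theory Ser. A, 181, (2021).
15. A. JOSEPH. *A preparation theorem for the prime spectrum of a semisimple Lie algebra*, J. Algebra, 48, (1977), 241–289.
16. A. JOSEPH and G. LETZTER. *Separation of variables for quantized enveloping algebras*, Amer. J. Math., 116, (1994), 127–177.
17. C. KASSEL. *Quantum groups*, Graduate Texts in Mathematics, 155, Springer-Verlag, (1995).
18. B. KOSTANT. *Lie group representations on polynomial rings*, Amer. J. Math., 85, (1963), 327–404.
19. A. LASCOUX, B. LECLERC and J.-Y. THIBON. *Crystal graphs and $q$-analogues of weight multiplicities for the root system $A_n$*, Lett. Math. Phys., 35, (1995), 359–374.
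20. C. LECOUVEY and C. LENART. *Combinatorics of generalized exponents*, Int. Math. Res. Not., (2020).
21. J. WAHL. *Gaussian maps and tensor products of irreducible representations*, Manuscripta Math., 73, (1991), 229–259.
22. *The dual fusion algebra: Algebraic properties and Schur positivity*, arXiv:2612.37094.

Keywords: quantum groups, enveloping algebras, generalized exponents, Cauchy formula, nilpotent orbits.
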